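\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Twelve Points off a Cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mili\'cevi\'c conjectured that if $n$ points block all the lines spanned by $n$ other points in general position, then the $2n$ points lie on a cubic curve. We show that the conjecture is false for $n=6$, and that for points in convex position it is true for every other $n$.
\end{abstract}

\setlength{\parskip}{0.8em}

Mark $n$ blue points in the plane, no three collinear, and draw the line through each pair. How many red points, distinct from the blue ones, are needed to put a red point on every line? The question goes back to Paul Erd\H{o}s and George Purdy \cite{EP} in 1978. The lines through a single blue point already require $n-1$ red points. It took another thirty years to gain one more: Ackerman, Buchin, Knauer, Pinchasi and Rote \cite{ABKPR} showed that $n$ red points are needed when $n\geq 5$.

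Sometimes $n$ red points are enough. The sides and diagonals of a regular $n$-gon have only $n$ directions, so we may put the red points at infinity. Robert Jamison \cite{Jamison} showed that affine images of regular polygons are the only examples whose red points all lie at infinity. Other examples come from the group law on a cubic curve. If $H$ is a subgroup of order $n$ and $3x\notin H$, we may color the coset $x+H$ blue and the coset $-2x+H$ red. A conic together with a line is also a cubic, so all of these examples support the following conjecture of Luka Mili\'cevi\'c \cite{Milicevic}; see also \cite[Conjecture 2]{BS}.

\noindent{\bf Conjecture.} Let $B$ and $R$ be disjoint sets of $n$ points in the real plane, with no three points of $B$ collinear. If every line through two points of $B$ contains a point of $R$, then $B\cup R$ lies on a cubic curve.

Chaya Keller and Rom Pinchasi \cite{KP} proved the conjecture under the additional hypothesis that the line through any two blue points has a red point outside the segment joining them. In 2026, Sujoy Bhore and Konrad Swanepoel \cite{BS} treated $n=5$, the first case in which lying on a cubic is a restriction.

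Our first result is that the conjecture fails in the next case. There are six blue and six red points, with integer coordinates, that satisfy the hypothesis although no cubic contains even eleven of them. Our second result settles the problem for all $n$ when the blue points are in convex position, with no assumption on the position of the red points. The conjecture then holds for every $n\neq 6$, and we find all the exceptions for $n=6$. We do not decide what happens when $n\geq 7$ and the blue points are not in convex position.

The method is to place the given points in the intersection of two reducible curves and to ask what the remaining points of intersection must do. Section~\ref{context} sets up this tool and Section~\ref{constructions} uses it to construct cubics. The counterexamples appear in Section~\ref{twelve} and the classification in Section~\ref{convex}. The final section offers some problems.

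\section{Context}\label{context}

\noindent{\bf The plane.} We work in the real projective plane. Nothing is lost by doing so, since a projective transformation moves any finite set into the ordinary plane. A \emph{cubic} is the zero set of a nonzero form of degree three, and it may be reducible. Such a form has ten coefficients, so any nine points lie on a cubic. We use B\'ezout's Theorem mostly in its simplest form: a curve of degree $d$ that contains $d+1$ points of a line has that line as a component.

\noindent{\bf Blocking sets.} Throughout, $B$ is a set of $n$ blue points, no three collinear. A \emph{chord} is the whole line through two blue points, which are its \emph{ends}. A set $R$ of red points \emph{blocks} $B$ if it is disjoint from $B$ and meets every chord. Two chords meet at a blue point exactly when they share an end. In particular, no two chords through a red point share an end.

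We say that a red point $r$ \emph{misses} a blue point $b$ if no chord passes through both. The $n-1$ chords through $b$ carry different red points. So if $R$ blocks $B$ and $|R|=n$, then
\begin{equation}\label{miss}
\text{each blue point is missed by at most one red point.}
\end{equation}

\noindent{\bf Residual points.} We need the classical case of the Cayley--Bacharach Theorem, due to Chasles \cite{EGH}: if two cubics with no common component meet in nine distinct points, then every cubic through eight of these points contains the ninth.

A \emph{hexagon} is a cyclically ordered list $v_1v_2v_3v_4v_5v_6$ of six distinct blue points. Its \emph{crossings} are the three points
\[
v_1v_2\cap v_4v_5,\qquad v_2v_3\cap v_5v_6,\qquad v_3v_4\cap v_6v_1 .
\]

\begin{lemma}\label{hex}
The six vertices and three crossings of a hexagon are nine distinct points. A cubic through eight of them contains all nine.
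\end{lemma}

\begin{proof}
Opposite sides share no end, so no crossing is blue. Any two crossings lie on a pair of consecutive sides. These sides meet only at a blue point, so the crossings are distinct. The nine points are exactly the intersection of the cubics $v_1v_2\cup v_3v_4\cup v_5v_6$ and $v_2v_3\cup v_4v_5\cup v_6v_1$, and Chasles's theorem applies.
\end{proof}

\section{Geometric Constructions}\label{constructions}

Call a pair $(B,R)$ \emph{cyclic} if its points can be labeled $b_i$ and $r_i$, with subscripts modulo $n$, so that $r_{i+j}$ lies on $b_ib_j$ whenever $i\neq j$. We begin with two ways to produce a cubic.

\noindent{\bf Construction 1: A cubic through a cyclic pair, for $n\geq 7$.} We extend a cubic one point at a time, as Green and Tao \cite{GT} do for triangular grids. Choose a cubic $\mathcal E$ through the nine points $b_0,\ldots,b_5,r_3,r_4,r_5$. Suppose that, for some $i$, the curve $\mathcal E$ contains
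\begin{equation}\label{window}
b_i,\ b_{i+1},\ \ldots,\ b_{i+5},\qquad r_{2i+3},\ r_{2i+4},\ r_{2i+5}.
\end{equation}
Apply Lemma~\ref{hex} to the following three hexagons in turn. Each has distinct vertices because $n\geq 7$.
\[
\begin{array}{lll}
\text{hexagon} & \text{crossings} & \text{new point on }\mathcal E\\ \hline
b_i\,b_{i+4}\,b_{i+2}\,b_{i+3}\,b_{i+1}\,b_{i+5}\quad & r_{2i+4},\ r_{2i+6},\ r_{2i+5}\quad & r_{2i+6}\\
b_i\,b_{i+3}\,b_{i+4}\,b_{i+1}\,b_{i+2}\,b_{i+5} & r_{2i+3},\ r_{2i+7},\ r_{2i+5} & r_{2i+7}\\
b_i\,b_{i+3}\,b_{i+4}\,b_{i+2}\,b_{i+1}\,b_{i+6} & r_{2i+3},\ r_{2i+7},\ r_{2i+6} & b_{i+6}
\end{array}
\]
Now $\mathcal E$ contains the points (\ref{window}) with $i+1$ in place of $i$. By induction it contains $B\cup R$.

\noindent{\bf Construction 2: A cubic through five blue and five red points.} This is the case treated by Bhore and Swanepoel \cite{BS}. We include a short argument for completeness.

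Suppose that five red points block five blue points. There are ten chords and each red point lies on at most two. So the red points divide the chords into five pairs, and each red point misses exactly one blue point. Consider the four chords through two of the red points. They cannot form a quadrilateral, since both red points would then miss the fifth blue point, contrary to (\ref{miss}). They therefore form a path in which the two pairs alternate, and we label it $b_0b_1b_4b_2b_3$. The other six chords can be paired in only one way:
\[
\{b_0b_3,\ b_1b_2\},\qquad \{b_0b_4,\ b_1b_3\},\qquad \{b_0b_2,\ b_3b_4\}.
\]
Thus each red point lies on one side and one diagonal of the pentagon $b_0b_1b_2b_3b_4$.

Let $S$ be the product of the equations of the five sides, and let $D$ be the product for the five diagonals. Both quintics vanish on $R$ and are singular at each blue point. Let $Q=0$ be the smooth conic through $B$, and choose $\lambda$ so that $S-\lambda D$ vanishes at a sixth point of this conic. This nonzero quintic meets the conic at least eleven times, counting multiplicity, so
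\[
S-\lambda D=QF
\]
for a nonzero cubic form $F$. The form $F$ vanishes on $B$ because the conic is smooth. It vanishes on $R$ because a chord meets the conic only at its ends.

\noindent{\bf Construction 3: Six ways to block a pair of triangles.} Suppose that $B$ consists of six points $a_0,a_1,a_2,c_0,c_1,c_2$, with subscripts modulo 3. The two triangles are in \emph{triple perspective} if, for each $k$, the three chords $a_ic_j$ with $i+j\equiv k$ pass through a point $p_k$. The alternate vertices of a regular hexagon give an example.

The points $p_0,p_1,p_2$ are the crossings of the hexagon
\begin{equation}\label{pappus}
a_0\,c_1\,a_2\,c_0\,a_1\,c_2 ,
\end{equation}
so they are distinct and not blue. They block nine of the fifteen chords. The other six chords are the sides $A_i=a_{i+1}a_{i+2}$ and $C_j=c_{j+1}c_{j+2}$. None of these contains a point $p_k$, since every blue point is already an end of one of the chords $a_ic_j$ through $p_k$.

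Put $s_{i,j}=A_i\cap C_j$. These nine points are not blue. They are distinct, because two sides of the same triangle meet only at a blue point. For each of the six permutations $\pi$ of $\mathbb Z/3$, the set
\[
R_\pi=\{p_0,\ p_1,\ p_2,\ s_{0,\pi(0)},\ s_{1,\pi(1)},\ s_{2,\pi(2)}\}
\]
therefore has six points and blocks $B$. Three of the permutations are \emph{rotations} $i\mapsto m+i$, and three are \emph{reflections} $i\mapsto m-i$.

\section{Twelve Points off a Cubic}\label{twelve}

All six sets $R_\pi$ satisfy the hypothesis of the conjecture, but only three satisfy its conclusion.

\begin{theorem}\label{six}
Let $B$ consist of two triangles in triple perspective, with no three of the six points collinear. If $\pi$ is a rotation, then $B\cup R_\pi$ lies on a cubic. If $\pi$ is a reflection, then no cubic contains eleven points of $B\cup R_\pi$. In particular, Mili\'cevi\'c's conjecture is false.
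\end{theorem}

\begin{proof}
Write $N=B\cup\{p_0,p_1,p_2\}$. By Lemma~\ref{hex} applied to (\ref{pappus}), a cubic through eight points of $N$ contains $N$. We make two observations about a cubic $\mathcal E$ that contains $N$.

First, the hexagon $a_{i+1}\,a_{i+2}\,a_i\,c_{j+1}\,c_{j+2}\,c_j$ has crossings $s_{i,j}$, $s_{i+1,j+1}$ and $p_{i+j+1}$. Lemma~\ref{hex} gives
\begin{equation}\label{shift}
s_{i,j}\in\mathcal E\quad\Longrightarrow\quad s_{i+1,j+1}\in\mathcal E .
\end{equation}

Second, $\mathcal E$ cannot contain both $s_{i,j}$ and $s_{i,j'}$ with $j\neq j'$. If it did, it would contain four points of the line $A_i$, and so it would be the union of $A_i$ and a conic. The conic would contain the seven points of $N$ off $A_i$, namely $a_i$, the three points $c_k$ and the three points $p_k$. For each $k$ the points $a_i$, $c_k$ and $p_{i+k}$ are distinct and collinear. The conic would then have all three lines $a_ic_k$ as components, which is impossible.

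Now let $\pi(i)=m+i$, and choose a cubic through $s_{0,m}$ and eight points of $N$. It contains $N$, and by (\ref{shift}) it contains $s_{1,m+1}$ and $s_{2,m+2}$. So it contains $B\cup R_\pi$.

Finally let $\pi(i)=m-i$, and suppose that a cubic contains eleven points of $B\cup R_\pi$. Then it contains at least eight points of $N$, and hence all of $N$. It also contains $s_{i,m-i}$ and $s_{k,m-k}$ for some $i\neq k$. Applying (\ref{shift}) once or twice to the second of these, we find that it contains $s_{i,m+i-2k}$. But $m-i\not\equiv m+i-2k \pmod 3$, contradicting the second observation.
\end{proof}

\noindent{\bf Example.} Apply the projective transformation $(x,y)\mapsto 60(x,y)/(3+x+y)$ to the convex hexagon with vertices $\pm(1,0)$, $\pm(1,1)$ and $\pm(0,1)$. The denominator is positive on the hexagon, so the image is again a convex hexagon. Its vertices are
\[
b_0=(15,0),\quad b_1=(12,12),\quad b_2=(0,15),\quad b_3=(-30,0),\quad b_4=(-60,-60),\quad b_5=(0,-30).
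\]
The following six red points block all fifteen chords.
\[
\begin{array}{cl@{\qquad\qquad}cl}
\text{red point} & \text{chords} & \text{red point} & \text{chords}\\ \hline
(60,0) & b_0b_3,\ b_1b_2,\ b_4b_5 & (-20,-10) & b_2b_4,\ b_3b_5\\
(30,30) & b_0b_5,\ b_1b_4,\ b_2b_3 & (40,20) & b_0b_4,\ b_1b_3\\
(0,60) & b_0b_1,\ b_2b_5,\ b_3b_4 & (10,5) & b_0b_2,\ b_1b_5
\end{array}
\]
With $a_i=b_{2i}$ and $c_j=b_{2j+3}$, this is the set $R_\pi$ for $\pi(i)=2-i$.

This example can also be checked without Theorem~\ref{six}. Four of the red points lie on the line $x+y=60$. A cubic through all twelve points would therefore consist of this line and a conic through the other eight points. Those eight include the collinear points $b_0$, $(10,5)$ and $b_2$, so the conic would be a pair of lines. Two lines cannot contain the six blue points.

\section{Points in Convex Position}\label{convex}

We say that $B$ is in \emph{convex position} if, for some choice of the line at infinity, it is the vertex set of a convex polygon. The example above is of this kind, and two of its red points lie inside the polygon. We now show that with seven or more vertices there can be no such interior points. The proof counts the chords that cut off few vertices. Weighting chords in this way is familiar from work on blocking the diagonals of a convex polygon; see Matou\v{s}ek \cite{Matousek}.

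\begin{theorem}\label{main}
Let $B$ be a set of $n$ points in convex position, blocked by a set $R$ of $n$ points.
\begin{enumerate}
\item If $n\neq 6$, then $B\cup R$ lies on a cubic. If $n\geq 7$, the pair $(B,R)$ is moreover cyclic.
\item If $n=6$, then the alternate vertices form two triangles in triple perspective, and $R=R_\pi$ for some $\pi$. The set $B\cup R$ lies on a cubic exactly when $\pi$ is a rotation.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n\leq 4$ there are at most eight points, and Construction 2 handles $n=5$. So let $n\geq 6$, and label the vertices $b_0,\ldots,b_{n-1}$ in order around the polygon. Call $b_ib_{i+1}$ a \emph{side}, and call $b_{i-1}b_{i+1}$ an \emph{ear} with \emph{tip} $b_i$. The $n$ sides and $n$ ears are the \emph{short} chords.

\emph{Each red point lies on exactly two short chords.} A red point $r$ has three possible positions.

If $r$ is on the boundary of the polygon, it lies on a side and on no other chord.

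If $r$ is inside the polygon, it lies on no side. Every chord that crosses an ear inside the polygon ends at the tip of that ear. So if $r$ lies on an ear, then it lies on at most two chords in all.

If $r$ is outside the polygon, choose a line through $r$ that avoids the polygon and send it to infinity. The polygon stays convex, with its vertices in the same cyclic order, and we may take the chords through $r$ to be horizontal. Any such chord other than the highest and the lowest has at least two vertices above it and at least two below it, so it is not short.

In every case $r$ lies on at most two short chords. There are $2n$ short chords and only $n$ red points. Hence each red point lies on exactly two short chords, and each short chord carries exactly one red point. It follows that no red point is on the boundary, and that an inside red point lies on two ears and on no other chord.

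\emph{Counting the misses.} Suppose that $t$ red points are inside the polygon. Each of them misses $n-4$ blue points, and together they block $2t$ ears. Each of the other $n-2t$ ears carries an outside red point. That red point misses the tip of the ear, since a chord through the tip meets the ear either at a blue point or inside the polygon. By (\ref{miss}) there are at most $n$ misses in total, so
\begin{equation}\label{count}
n\ \geq\ t(n-4)+(n-2t)\ =\ n+t(n-6).
\end{equation}
If $n\geq 7$, this forces $t=0$. For every $n\geq 6$ equality holds in (\ref{count}), so we have listed all the misses. In particular, an outside red point misses only the tips of the ears through it.

\emph{The chords through an outside point.} Let $r$ be an outside red point, and again make its chords horizontal. The highest and lowest are its two short chords. Since $n\geq6$, a short chord has more than one vertex on just one of its sides. Consequently a tip missed by $r$ lies above the highest chord or below the lowest, and every vertex between these two chords is an end of a horizontal chord.

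Write the highest chord as $b_ib_j$, with $j=i+1$ or $j=i+2$. Descending the left and right boundaries of the polygon, the horizontal chords match the vertices in order. They are therefore
\[
b_ib_j,\quad b_{i-1}b_{j+1},\quad b_{i-2}b_{j+2},\quad\ldots,
\]
ending with a short chord. These are all the chords whose subscripts add to $i+j$ modulo $n$. We call $i+j$ the \emph{sum} of $r$. Different outside red points have different sums, because a short chord carries only one red point.

\emph{Conclusion.} If $n\geq 7$, all $n$ red points are outside, and labeling them by their sums shows that $(B,R)$ is cyclic. Construction 1 supplies the cubic. (Once the red points are known to be outside, the existence of the cubic also follows from the theorem of Keller and Pinchasi \cite{KP}.)

If $n=6$, the red points on the six sides are outside and have odd sums. So there are three of them, with sums $1$, $3$ and $5$, and they put the triangles $a_i=b_{2i}$ and $c_j=b_{2j+3}$ in triple perspective. The six ears are the sides of these triangles. Each of the remaining three red points lies on two ears with no common end, hence on one side of each triangle. Each ear is used once, so $R=R_\pi$ for a permutation $\pi$. Theorem~\ref{six} completes the proof.
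\end{proof}

\section{Extensions and Exercises}

\noindent{\bf Problem 1.} Use Desargues's Theorem to show that the three points $s_{i,\pi(i)}$ are collinear when $\pi$ is a reflection. In the example they lie on the line $x=2y$.

\noindent{\bf Problem 2.} Use Pappus's Theorem to show that if two of the points $p_0,p_1,p_2$ in Construction 3 exist, then so does the third. Deduce that our counterexamples move in a two-parameter family, up to projective transformations.

\noindent{\bf Problem 3.} Let $B$ consist of the vertices of a regular pentagon and its center. Find five red points that block fourteen of the fifteen chords. The sixth red point is then free to move along a line.

Theorem~\ref{main} suggests that Mili\'cevi\'c's conjecture should be amended by assuming $n\geq 7$. Construction 1 does not use convexity, but the count of short chords does, and it says nothing about configurations such as a coset on the branch of a cubic that carries the real inflection points. We leave the amended conjecture open.

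\begin{thebibliography}{9}

\bibitem{ABKPR} E. Ackerman, K. Buchin, C. Knauer, R. Pinchasi and G. Rote, There are not too many magic configurations, \emph{Discrete Comput. Geom.} 39 (2008), 3--16.

\bibitem{BS} S. Bhore and K. Swanepoel, On sets of monochromatic objects in bicolored point sets, arXiv:2602.17637 (2026).

\bibitem{EGH} D. Eisenbud, M. Green and J. Harris, Cayley--Bacharach theorems and conjectures, \emph{Bull. Amer. Math. Soc.} 33 (1996), 295--324.

\bibitem{EP} P. Erd\H{o}s and G. Purdy, Some combinatorial problems in the plane, \emph{J. Combin. Theory Ser. A} 25 (1978), 205--210.

\bibitem{GT} B. Green and T. Tao, On sets defining few ordinary lines, \emph{Discrete Comput. Geom.} 50 (2013), 409--468.

\bibitem{Jamison} R. E. Jamison, Few slopes without collinearity, \emph{Discrete Math.} 60 (1986), 199--206.

\bibitem{KP} C. Keller and R. Pinchasi, On sets of $n$ points in general position that determine lines that can be pierced by $n$ points, \emph{Discrete Comput. Geom.} 64 (2020).

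\bibitem{Matousek} J. Matou\v{s}ek, Blocking visibility for points in general position, \emph{Discrete Comput. Geom.} 42 (2009), 219--223.

\bibitem{Milicevic} L. Mili\'cevi\'c, Classification theorem for strong triangle blocking arrangements, \emph{Publ. Inst. Math. (Beograd)} 107 (2020).

\end{thebibliography}

\end{document}
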